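\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\co}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
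\newcommand{\PP}{\mathbb P^1}
\newcommand{\ff}{\mathbb F_0}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}^+(2,\BR)}

\begin{document}
\title{Tame stability conditions of local $\PP\times\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stability conditions on local $\PP\times\PP$ whose phases are nowhere dense, and we list their stable objects. No invariance is assumed, and the classification covers the whole stability manifold. Up to symmetry the nondegenerate ones form a two-parameter family, in which the invariant stability conditions of Del Monte--Longhi and Xiong give a single point.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A stability condition $\sigma=(Z,\cp)$ in the sense of Bridgeland \cite{Bri07} determines a set of stable objects, each with a real phase. On a Calabi--Yau threefold containing a compact divisor, this set can rarely be written down.

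Let $\ff=\PP\times\PP$, let $X=\operatorname{Tot}\omega_{\ff}$ with zero section $s:\ff\to X$, and let $\CD\subset D^b(X)$ consist of the complexes supported on $\ff$. The category $\CD$ has a finite-length heart $\ca_0$, described by a square quiver, and an autoequivalence $\Phi$ which turns the square by $180^\circ$. Confirming predictions from physics \cite{CZ,DL1}, Xiong \cite[Theorem 1.2]{Xi} determined all stable objects for the $\Phi$-invariant stability conditions with heart $\ca_0$. They come from two copies of the Kronecker quiver. This raises three questions:
\begin{enumerate}
{\it
\item How far can we move from the invariant locus and still list the stable objects?
\item Are there further stability conditions, anywhere in $\Stab(X)$, with so few stable objects?
\item What is the space of all such stability conditions?}
\end{enumerate}
We measure the set of stable objects by its phases, following \cite{DHKK}. We call $\sigma$ \emph{tame} if $\{\phi:\cp(\phi)\neq0\}$ is nowhere dense in $\BR$. With this definition we answer all three questions.

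\subsection{Results}
Two stability conditions are \emph{equivalent} if they differ by an autoequivalence of $\CD$ and the action of $\GLt$. For $0<a<1$ and $t\in\BR$ we construct a stability condition $\sigma_{a,t}$ with central charge
\[
Z_{a,t}\bigl(s_*\co(m,n)\bigr)=(n+a)(i-m)+(1-a)(1-t)n .
\]
It is equivalent to $\sigma_{1-a,-t}$, so we may take $t\geq0$. Write $F_x=\{x\}\times\PP$ and $G_y=\PP\times\{y\}$.

\begin{thm}[=Theorem \ref{thm:stable}]\label{thm:A}
Let $m,n$ range over $\BZ$ and $x,y$ over $\PP$.
\begin{enumerate}
\item If $0\leq t\leq1$, the $\sigma_{a,t}$-stable objects are the shifts of
\[
s_*\co(m,0),\quad s_*\co(m,-1),\quad s_*\co_{F_x},\quad s_*\co_{F_x}(-1).
\]
\item If $1<t\leq2$, they are the shifts of
\[
s_*\co(m,n),\quad s_*\co_{G_y}(m),\quad s_*\co_{F_x},\quad s_*\co_{F_x}(-1).
\]
\item If $t>2$, the phases are dense in an interval, and $\dim\Ext^1(E,E)$ is unbounded on the stable objects $E$.
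\end{enumerate}
\end{thm}

We call $\sigma$ \emph{degenerate} if the image of $Z$ lies in a real line. Such a $\sigma$ has exactly four stable objects up to shift (Lemma \ref{lem:gap}). We call $\sigma$ \emph{algebraic} if some heart $\cp(\phi,\phi+1]$ has finite length. Our main result says that Theorem \ref{thm:A} accounts for every other tame stability condition.

\begin{thm}[=Theorem \ref{thm:main}]\label{thm:B}
For any nondegenerate $\sigma\in\Stab(X)$ the following are equivalent:
\begin{enumerate}
\item $\sigma$ is tame;
\item $\sigma$ is algebraic, and $\dim\Ext^1(E,E)$ is bounded on the stable objects $E$;
\item $\sigma$ is equivalent to $\sigma_{a,t}$ for some $0<a<1$ and $0\leq t\leq2$.
\end{enumerate}
\end{thm}

Thus the closure of the set of phases is either countable or contains an interval. We leave open whether the word ``algebraic'' can be removed from (2). The equivalence of (1) and (3) involves no such hypothesis.

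\begin{thm}[=Theorem \ref{thm:space}]\label{thm:C}
The map $(a,t)\mapsto\sigma_{a,t}$ is a bijection from
\[
\bigl((0,1)\times[-2,2]\bigr)\big/\ (a,t)\sim(1-a,-t)
\]
to the set of equivalence classes of nondegenerate tame stability conditions.
\end{thm}

The nondegenerate stability conditions of \cite[Theorem 1.2]{Xi} all correspond to the fixed point $(\frac12,0)$ of the involution (Remark \ref{rem:inv}).

The proof of Theorem \ref{thm:B} has three steps. First, a gap in the phases gives a noncommutative crepant resolution, and through it an autoequivalence which makes all skyscraper sheaves semistable. Second, for a dense set of $\phi$ we approximate the projective objects of $\cp(\phi,\phi+1]$ by vector bundles. Finally, the vanishing of Ext groups between these bundles determines both the central charge and the heart.

\subsection{Relation with \cite{Xi} and related works}
Bridgeland--Del Monte--Giovenzana \cite{BDG} explained the invariant locus by the McKay correspondence with the resolved conifold, and computed its Donaldson--Thomas invariants. Section \ref{sec:heart} uses the same description of $\CD$. Del Monte--Longhi \cite[\S2.2.3]{DL2} argued by wall-crossing that the spectrum is unchanged along two deformations. In our coordinates these are $\{a=\frac12,\ |t|<1\}$ and $\{t=0\}$; see also the generalized collimation chamber of \cite{LPR}. Fan \cite{Fan} obtained the analogue of the list in Theorem \ref{thm:A}(1) for product stability conditions on the surface $\ff$. That part of the theorem was therefore expected. To our knowledge the second list, the sharp bound $t\leq2$, and Theorems \ref{thm:B} and \ref{thm:C} are new.

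Several tools are borrowed. Dense phases are obtained from wild Kronecker quivers in \cite{DHKK}. Section \ref{sec:tilting} adapts a construction of Rickard \cite{Ric} and applies a theorem of Van den Bergh \cite{VdB}. Lemma \ref{lem:dense} uses general presentations in the sense of \cite{DF}; their relation with families of stable modules is also studied in \cite{MP}. Lemma \ref{lem:fibre} uses a variant of Mukai's lemma \cite{Muk}. Noncommutative crepant resolutions of del Pezzo cones are classified in \cite{NV,Bou}, and stability conditions on such resolutions are studied in \cite{HH}; we do not need these results.

\section*{Notation and Conventions}
\begin{center}
\begin{tabular}{p{3cm} p{11cm}}
$\pi$, $p_1$ & The projections $X\to\ff$ and $\ff\to\PP$ (first factor).\\
$K_0(\CD)$ & Grothendieck group, identified with $K_0(\ff)\cong\BZ^4$ by $s_*$.\\
$\delta$ & Class of a skyscraper sheaf.\\
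$\Stab(X)$ & All stability conditions on $\CD$ with the support property.\\
$\cp(I)$ & Objects whose Harder--Narasimhan factors have phases in $I$.\\
$R$, $\fm$ & The ring $H^0(X,\co_X)$ and the ideal of the vertex of $\Spec R$.\\
$\widehat R$, $\widehat X$ & The $\fm$-adic completion of $R$, and $X\times_{\Spec R}\Spec\widehat R$.
\end{tabular}
\end{center}
We work over $\BC$. We also regard $\CD$ as the subcategory of $D^b(\widehat X)$ of complexes supported on $\ff$. The closed points of $\widehat X$ are those of $\ff$.

\section{Preliminaries}
\subsection{Stability conditions}
A \emph{gap} of $\sigma$ is a real number outside the closure of its set of phases.

\begin{lem}\label{lem:gap}
If $\phi$ is a gap, then $\cp(\phi,\phi+1]$ has finite length and four simple objects, whose classes form a basis of $K_0(\CD)$. Conversely, every algebraic stability condition has a gap.
\end{lem}
\begin{proof}
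By the support property, $|Z|$ is bounded away from zero on stable objects. If $\phi$ is a gap, the additive function $\im(e^{-i\pi\phi}Z)$ is therefore bounded below by a positive constant on the nonzero objects of $\cp(\phi,\phi+1]$. So this heart has finite length, and its simple objects give a basis of $K_0(\CD)$. Conversely, if the heart has finite length, no phase lies between $\phi$ and the least phase of its four simple objects.
\end{proof}

The next lemma is a standard variant of \cite[Lemma 6.4]{Bri07}.

\begin{lem}\label{lem:equal}
Let $(Z,\cp)$ and $(Z,\cp')$ be stability conditions with $\cp'(0,1]\subset\cp(-1,1]$. Then $\cp=\cp'$.
\end{lem}
\begin{proof}
Put $\ca=\cp(0,1]$ and $\ca'=\cp'(0,1]$. By orthogonality, objects of $\ca$ have $\ca'$-cohomology in degrees $-1,0$. Each $E\in\ca'$ lies in a triangle $E'\to E\to E''$ with $E'\in\ca$ and $E''\in\ca[-1]$, and the long exact sequence gives $E''\in\ca'$. Since $Z$ is a stability function on both hearts, $E''=0$. Hence $\ca'\subset\ca$, and the two hearts agree.
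\end{proof}

\subsection{Kronecker quivers}
A representation of the quiver $K_n$ consists of $n$ linear maps $\BC^p\to\BC^q$. For $p,q>0$ we call it \emph{stable} if $p'q<pq'$ for every proper nonzero subrepresentation of dimension $(p',q')$.

The functor sending $M$ to $H^0(\co(1))\otimes H^0(M(-1))\to H^0(M)$ identifies the heart $\langle\co,\co(-1)[1]\rangle\subset D^b(\PP)$ with the representations of $K_2$.

\begin{thm}\label{thm:kron}
\begin{enumerate}
\item (See \cite[\S5.1]{Xi}.) The two simple representations of $K_2$ together with the stable ones are $\co(n)$ and $\co(-n-1)[1]$ for $n\geq0$, and $\co_y$ for $y\in\PP$.
\item (\cite{Kac}, \cite[Theorem 6.1]{Sch}.) If $n\geq3$ and $p^2+q^2<npq$, then $K_n$ has a stable representation of dimension $(p,q)$. Its space of self-extensions has dimension $1+npq-p^2-q^2$.
\end{enumerate}
\end{thm}

\subsection{Noncommutative crepant resolutions}
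Let $R'$ be a normal Gorenstein domain. A \emph{noncommutative crepant resolution} (NCCR) of $R'$ is an algebra $\End_{R'}(M)$, with $M$ reflexive, which is maximal Cohen--Macaulay and has finite global dimension.

\begin{thm}[{\cite[Theorem 6.3.1]{VdB}}]\label{thm:vdb}
Let $R'$ be of finite type and of dimension three, and let $\Gamma'=\End_{R'}(\bigoplus M_i)$ be an NCCR. Suppose that $\alpha=(\rk M_i)_i$ is primitive. Let $\lambda$ be a rational linear form with $\lambda(\alpha)=0$ and $\lambda(\beta)\neq0$ for all dimension vectors $0<\beta<\alpha$. Then there are a projective crepant resolution $Y\to\Spec R'$ and an $R'$-linear equivalence $D^b(Y)\to D^b(\Gamma')$ with the following property. Each skyscraper sheaf is sent to a module of dimension vector $\alpha$, and $\lambda$ is positive on its proper nonzero submodules.
\end{thm}

We use two further results. A finitely generated module over the completion of a noetherian henselian local ring, locally free off the closed point, is the completion of a finitely generated module \cite[Th\'eor\`eme 3]{Elk}. Any two projective crepant resolutions of a threefold are connected by flops \cite{Kol}.

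\section{Quiver sheaves and autoequivalence}\label{sec:heart}
In this section we construct $\sigma_{a,t}$.

\subsection{Quiver sheaves}
Locally over its base, $\rho=p_1\pi:X\to\PP$ is a product with $T^*\PP$, and $\co\oplus\pi^*\co(1,1)$ is the usual tilting bundle. So $D^b(X)$ is the derived category of coherent modules over $\rho_*\mathcal End(\co\oplus\pi^*\co(1,1))$, by the functor
\[
E\longmapsto(E_0,E_1)=\bigl(R\rho_*E,\ R\rho_*(E\otimes\pi^*\co(-1,-1))\bigr).
\]
Let $V=H^0(\co(1))$ on the second factor. Since $\pi_*\co_X=\bigoplus_{k\geq0}\co(2k,2k)$, a module is a pair of coherent sheaves on $\PP$ with \emph{structure maps}
\[
V\otimes E_1(1)\to E_0,\qquad V\otimes E_0(1)\to E_1
\]
which make $E_0\oplus E_1$ a module over $\operatorname{Sym}(V\otimes\co(1))$. The nilpotent modules form a noetherian heart $\cb\subset\CD$. Exchanging $E_0$ and $E_1$ gives an autoequivalence $\iota$ of $\CD$ preserving $\cb$.

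Let $N$ be a sheaf on $\PP$, and let $M\in D^b(\PP)$ be a representation of $K_2$. Then
\begin{equation}\label{eq:box}
s_*(N\boxtimes M)=\bigl(N\otimes H^0(M),\ N(-1)\otimes H^0(M(-1))\bigr),
\end{equation}
where the first structure map is given by $M$ and the second is zero. In particular we put
\[
A_m=s_*\co(m,0)=(\co(m),0),\qquad B_m=s_*\co(m+1,-1)[1]=(0,\co(m)).
\]
By nilpotence, every object of $\cb$ is an iterated extension of objects $s_*(N\boxtimes\co)$ and $s_*(N\boxtimes\co(-1))[1]$. The simple objects of $\cb$ are $s_*\co_{F_x}$ and $s_*\co_{F_x}(-1)[1]$.

\subsection{The stability conditions}
Write $r_j,d_j$ for the rank and degree of $E_j$. For $0<a<1$ and $t\in\BR$ define
\[
Z_{a,t}(E)=a(ir_0-d_0)+(1-a)(ir_1-d_1-tr_1).
\]
This is a stability function on $\cb$, and by \eqref{eq:box} it agrees with the formula in the introduction. For the slope $\mu=-\re Z_{a,t}/\im Z_{a,t}$ we have $\mu(A_m)=m$ and $\mu(B_m)=m+t$. The objects of phase $1$ are those with $E_0,E_1$ torsion.

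\begin{lem}\label{lem:exist}
The pair $\sigma_{a,t}=(Z_{a,t},\cb)$ lies in $\Stab(X)$ and is equivalent to $\sigma_{1-a,-t}$.
\end{lem}
\begin{proof}
In a descending chain of subobjects the ranks stabilize, and from then on the phases cannot increase. Since $\cb$ is noetherian, Harder--Narasimhan filtrations exist by \cite[Proposition 2.4]{Bri07}.

The support property is clear for torsion objects. For any other semistable $E\in\cb$, the sheaves $E_j$ are sums of line bundles. The structure maps raise degrees, so a summand of $E_0$ or $E_1$ of the largest occurring degree is a subobject, and one of the smallest degree is a quotient. Hence all the degrees are within $|t|$ of $\mu(E)$, and $|d_j|\leq r_j(|\mu(E)|+|t|)$. This bounds $r_j$ and $|d_j|$ by a constant multiple of $|Z_{a,t}(E)|$.

The last claim follows from $Z_{a,t}\circ\iota=Z_{1-a,-t}-t\im Z_{1-a,-t}$.
\end{proof}

\begin{rem}\label{rem:inv}
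The simple objects $S_0,S_1,S_2,S_3$ of $\ca_0$ in \cite{Xi} are $A_0,A_{-1}[1],B_0,B_{-1}[1]$. For $\sigma_{1/2,0}$ they are stable of phases $\frac12,\frac54,\frac12,\frac54$, so $\cp(\frac14,\frac54]=\ca_0$. Moreover $Z(S_0)=Z(S_2)$ and $Z(S_1)=Z(S_3)$. Hence the stability conditions in case (1) of \cite[Theorem 1.2]{Xi} lie in the $\GLt$-orbit of $\sigma_{1/2,0}$. Case (2) is obtained from case (1) by the quarter turn $\Psi$ of \cite{Xi}, and case (3) is degenerate.
\end{rem}

\section{Tilting objects and autoequivalence}\label{sec:tilting}
In this section we treat an arbitrary finite-length heart $\ca\subset\CD$, with simple objects $L_1,\dots,L_4$.

Fix a system of parameters $z_1,z_2,z_3$ of $\widehat R$, and put $R_0=\BC[[z_1,z_2,z_3]]$. For $N\in D^b(\widehat X)$ let $\overline N\in\CD$ be the tensor product of $N$ with the Koszul complex of the $z_i$. It vanishes only if $N=0$. It is an iterated extension of copies of $N,\dots,N[3]$, so
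\begin{equation}\label{eq:kos}
\Hom(\overline N,E)\neq0\ \Longrightarrow\ \Hom(N,E[-j])\neq0\ \text{ for some }0\leq j\leq3.
\end{equation}
Also $\RHom(N',\overline N)=\RHom(N',N)\otimes^L_{R_0}\BC$, so Nakayama's lemma gives
\begin{equation}\label{eq:nak}
\Hom^{>0}(N',\overline N)=0\ \Longrightarrow\ \Hom^{>0}(N',N)=0.
\end{equation}

\begin{prop}\label{prop:tilt}
There are $T_1,\dots,T_4\in D^b(\widehat X)$ such that $\RHom(T_i,L_j)$ is $\BC$ in degree $0$ for $i=j$ and vanishes for $i\neq j$. The sum $T=\bigoplus T_i$ is a tilting object. The algebra $\Gamma=\End(T)$ is maximal Cohen--Macaulay of finite global dimension, and $\RHom(T,-)$ identifies $\ca$ with the category of finite-length $\Gamma$-modules.
\end{prop}
\begin{proof}
\emph{Construction.} The tilting bundle of \cite[\S3.1]{Xi} gives $D^b(\widehat X)\cong D^b(\Lambda)$, where $\Lambda$ is a module-finite $\widehat R$-algebra of finite global dimension. Fix $j$, put $I_0=L_j$, and let $I_{n+1}$ be the cone of the evaluation map
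\[
\bigoplus_{i}\bigoplus_{k>0}\Hom^k(L_i,I_n)\otimes L_i[-k]\longrightarrow I_n .
\]
The map $\Hom^k(L_i,I_n)\to\Hom^k(L_i,I_{n+1})$ is bijective for $k\leq0$ and zero for $k>0$. Let $I$ be the homotopy colimit in $D(\operatorname{Mod}\Lambda)$. Since $L_i$ is perfect, $\RHom(L_i,I)$ is $\BC$ for $i=j$ and zero otherwise.

It follows that $\Hom^\bullet(E,I)$ is finite-dimensional for every $E\in\CD$. Taking $E=\overline\Lambda$, we see that the tensor product of $I$ with the Koszul complex has finite-dimensional total cohomology. The cohomology of $I$ is $\fm$-power torsion. Such a module is artinian as soon as the kernel of one $z_l$ on it is, because its socle is then finite-dimensional. Removing $z_3,z_2,z_1$ in turn, we conclude that $\bigoplus_kH^k(I)$ is artinian. So the Matlis dual $I^\vee$ is a perfect complex over $\Lambda^{\rm op}$. Put $T_j=\RHom_{\Lambda^{\rm op}}(I^\vee,\Lambda)$. Then
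\[
\RHom(T_j,L_i)=L_i\otimes^L_\Lambda I^\vee=\RHom(L_i,I)^\vee,
\]
as required.

\emph{Self-extensions.} By \eqref{eq:kos}, $\Hom^k(\overline T,L_i)=0$ unless $0\leq k\leq3$. By Serre duality the same holds for $\Hom^k(L_i,\overline T)$. Hence $\overline T\in\ca$, and $\RHom(T,T)\otimes^L_{R_0}\BC=\RHom(T,\overline T)$ is concentrated in degree $0$. So $\RHom(T,T)$ is a free $R_0$-module in degree $0$.

\emph{Generation.} We show that each $N\in D^b(\widehat X)$ lies in the triangulated subcategory generated by the $T_i$, by induction on $d(N)=\sum_j\dim\Hom^\bullet(N,L_j)$. If $d(N)=0$, then $\overline N=0$ and so $N=0$. Otherwise shift $N$ so that $\Hom^{<0}(N,L_i)=0$ for all $i$ and there is a nonzero map $u:N\to L_j$ for some $j$. The fibre $N'$ of $u$ also satisfies $\Hom^{<0}(N',L_i)=0$. By \eqref{eq:kos}, $\overline{N'}$ has $\ca$-cohomology in degrees $\leq0$. By \eqref{eq:nak}, $\Hom^1(T_j,N')=0$. So a nonzero map $T_j\to L_j$ lifts through $u$, and the cone $C$ of the lift $T_j\to N$ has $d(C)=d(N)-1$.

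Thus $T$ is tilting. Since $d(T_i)=1$, each $T_i$ is indecomposable. So the semiperfect algebra $\Gamma$ has exactly four simple modules, namely the images of the $L_i$. They are perfect, so $\Gamma$ has finite global dimension, and their extension closure is the image of $\ca$.
\end{proof}

\begin{defi}
A stability condition is \emph{normalized} if $Z(\delta)=-1$ and $\co_z\in\cp(1)$ for every closed point $z\in\ff$.
\end{defi}

\begin{prop}\label{prop:normal}
Every algebraic stability condition is equivalent to a normalized one.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:tilt} to the heart $\ca$ at a gap. On $U=\widehat X\setminus\ff=\Spec\widehat R\setminus\{\fm\}$, the complex $R\mathcal Hom(T,T)$ is the sheaf associated with $\Gamma$. A minimal free complex of amplitude $l>0$ over a local ring has a nonzero self-extension of degree $l$. Hence $T|_U$ is a shift of a vector bundle $\bigoplus\mathcal M_i$. The modules $M_i=H^0(U,\mathcal M_i)$ are reflexive, and $\Gamma=\End_{\widehat R}(\bigoplus M_i)$ because $\Gamma$ is reflexive. Computing $\chi(T_i,\co_z)$ shows that $\alpha=\sum(\rk M_i)[L_i]$ equals $\pm\delta$. So $\alpha$ is primitive.

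By Elkik's theorem, the $M_i$ are completions of modules $M'_i$ on an affine \'etale neighbourhood $\Spec R'$ of the vertex. After shrinking, $R'$ is a domain with a single point over the vertex, and the $M_i'$ are locally free elsewhere. Then $\Gamma'=\End_{R'}(\bigoplus M_i')$ is an NCCR with completion $\Gamma$.

Choose $\lambda$ as in Theorem \ref{thm:vdb} and close to $\lambda_0=-\im\bigl(Z(-)/Z(\alpha)\bigr)$. We may assume that $\lambda(\beta)>0$ implies $\lambda_0(\beta)\geq0$ for the finitely many $0<\beta<\alpha$. Every curve in $\ff$ moves in a family covering $\ff$, so $X\times_{\Spec R}\Spec R'$ has no flops. It is therefore the resolution $Y$ of Theorem \ref{thm:vdb}. Restrict the equivalence $D^b(Y)\to D^b(\Gamma')$ to objects supported over the vertex, and compose with the inverse of $\RHom(T,-)$. We obtain an autoequivalence $g$ of $\CD$ such that every $g(\co_z)$ is a semistable object of $\ca$ of class $\alpha$. Now apply $g^{-1}$, rotate and rescale.
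\end{proof}

\section{Semistable objects}
\subsection{Stable objects of Kronecker type}
Fix $m\in\BZ$ and $k\geq1$. Consider the objects of $\cb$ with
\[
E_1=\co(m-k)\otimes\BC^p,\qquad E_0=\co(m)\otimes\BC^q .
\]
The second structure map vanishes, and the first consists of $2k$ arbitrary linear maps $\BC^p\to\BC^q$. This defines an exact fully faithful functor $\Xi_{m,k}$ from representations of $K_{2k}$ to $\cb$. By \eqref{eq:box}, $\Xi_{m,1}(M)=s_*(\co(m)\boxtimes M)$.

\begin{lem}\label{lem:kron}
Let $k<t\leq k+1$, and let $M$ be a representation of $K_{2k}$ with $p,q>0$. Then $E=\Xi_{m,k}(M)$ is $\sigma_{a,t}$-stable if and only if $M$ is stable.
\end{lem}
\begin{proof}
Put $b=1-a$ and $\epsilon=t-k\in(0,1]$. Let $E'\subset E$ be a proper nonzero subobject, with $\rk E'_1=p'$ and $\rk E'_0=q'$. The integers $e_1=(m-k)p'-\deg E_1'$ and $e_0=mq'-\deg E'_0$ are nonnegative, and
\begin{equation}\label{eq:slope}
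\mu(E)=m+\frac{\epsilon bp}{bp+aq},\qquad \mu(E')=m+\frac{\epsilon bp'-ae_0-be_1}{bp'+aq'}.
\end{equation}
Thus $\mu(E')<\mu(E)$ is equivalent to
\begin{equation}\label{eq:ineq}
\epsilon ab\,(p'q-pq')<(ae_0+be_1)(bp+aq).
\end{equation}
The subobjects with $e_0=e_1=0$ are exactly those given by subrepresentations of $M$, and for them \eqref{eq:ineq} is the stability of $M$.

It remains to prove \eqref{eq:ineq} when $M$ is stable and $e_0+e_1>0$. Let $U_1=H^0(E_1'(k-m))\subset\BC^p$, and let $U_0\subset\BC^q$ be the smallest subspace with $E_0'\subset\co(m)\otimes U_0$. Then $(U_1,U_0)$ is a subrepresentation of $M$, and
\[
\dim U_1\geq p'-e_1,\qquad \dim U_0\leq\dim\Hom(E_0',\co(m))=q'+e_0 .
\]
From $q\dim U_1\leq p\dim U_0$ we get $p'q-pq'\leq pe_0+qe_1$. The right side of \eqref{eq:ineq} equals $ab(pe_0+qe_1)+a^2qe_0+b^2pe_1$. Since $\epsilon\leq1$, the inequality follows.
\end{proof}

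\subsection{The complete list}
\begin{thm}\label{thm:stable}
The assertions of Theorem \ref{thm:A} hold. For $0\leq t\leq2$ the set of phases of $\sigma_{a,t}$ is closed and countable, and $\dim\Ext^1(E,E)\leq1$ for every stable $E$.
\end{thm}
\begin{proof}
The stable objects of phase $1$ are the simple objects of $\cb$. The objects $A_m$ and $B_m$ are always stable, since their proper nonzero subobjects are line bundles of smaller degree.

Let $0\leq t\leq2$, and let $E\in\cb$ be stable of phase less than $1$. Then $E_0$ and $E_1$ are sums of line bundles. Say that the summands $\co(m)$ of $E_0$ and $\co(m-1)$ of $E_1$ have \emph{level} $m$. Neither structure map lowers the level, so the summands of the highest level form a subobject $E'$. A summand of level $m$ has slope $m$ or $m+t-1$. As $|t-1|\leq1$, a summand of higher level never has smaller slope than one of lower level. Therefore $\mu(E')\geq\mu(E)$, and $E=E'=\Xi_{m,1}(M)$ for some $m$ and $M$.

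Let $(p,q)$ be the dimension of $M$. If $pq=0$, then $E$ is $A_m$ or $B_{m-1}$. Suppose $pq>0$. For $t\leq1$ the subobject $A_m$ has slope at least $\mu(E)$, a contradiction. This proves (1). For $1<t\leq2$, Lemma \ref{lem:kron} and Theorem \ref{thm:kron}(1) give (2).

By \eqref{eq:slope}, the slopes in these lists accumulate only at $\pm\infty$ and at the slopes of the $s_*\co_{G_y}(m)$. So the phases form a closed countable set. Line bundles on $\ff$ are spherical on $X$. Line bundles on $F_x$ or $G_y$ have one-dimensional $\Ext^1$, since these curves have normal bundle $\co\oplus\co(-2)$.

For $t>2$ choose $k\geq2$ with $k<t\leq k+1$. By Lemma \ref{lem:kron} and Theorem \ref{thm:kron}(2), there is a stable object for each $(p,q)$ with $p^2+q^2<2kpq$. Their slopes \eqref{eq:slope} are dense in an interval. The functor $\Xi_{m,k}$ is injective on $\Ext^1$, so their spaces of self-extensions have unbounded dimension. This proves (3).
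\end{proof}

\section{Space of tame stability conditions}
Until Theorem \ref{thm:main} we fix a nondegenerate normalized stability condition $\sigma=(Z,\cp)$ satisfying condition (1) or (2) of Theorem \ref{thm:B}. We fix a gap $\phi_0\in(0,1)$, and let $L_i$, $T=\bigoplus T_i$ and $\Gamma$ be attached to $\ca=\cp(\phi_0,\phi_0+1]$ as in Section \ref{sec:tilting}. We omit $s_*$ from the notation.

For $\mu\in\BR$ define $\phi_\mu\in(0,1)$ by $\mu=-\cot\pi\phi_\mu$ (the symbol $\phi_0$ always denotes the fixed gap). Put
\[
\theta_\mu=-\re Z-\mu\im Z=\im(e^{-i\pi\phi_\mu}Z)/\sin\pi\phi_\mu .
\]
Then $\theta_\mu(\delta)=1$, and $\theta_\mu$ is positive on the nonzero objects of $\cp(\phi_\mu,\phi_\mu+1)$.

\subsection{Test sequences}
\begin{defi}
A \emph{test sequence} for $\mu$ is a sequence of nonzero vector bundles $W_\nu$ on $\widehat X$ such that:
\begin{itemize}
\item[(T1)] $\chi(W_\nu,-)/\rk W_\nu$ converges to $\theta_\mu$ on $K_0(\CD)$;
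\item[(T2)] for each $\epsilon>0$ and all sufficiently large $\nu$, we have $\Hom(W_\nu,E)=0$ for every semistable $E$ with phase outside $(\phi_\mu-\epsilon,\phi_\mu+1+\epsilon)$.
\end{itemize}
If such a sequence exists, we call $\mu$ a \emph{test slope}.
\end{defi}

Any objects $W_\nu\in D^b(\widehat X)$ satisfying (T2) are vector bundles for large $\nu$, because then $\Hom^k(W_\nu,\co_z)=0$ for all $k\neq0$ and all closed points $z$. For the same reason $T$ is a vector bundle.

\begin{lem}\label{lem:dense}
The test slopes are dense in $\BR$.
\end{lem}
\begin{proof}
If $\phi_\mu$ is a gap, let $L_i'$ and $T_i'$ be attached to $\cp(\phi_\mu,\phi_\mu+1]$. Then $W_\nu=\bigoplus_i(T'_i)^{\oplus\lfloor\nu\theta_\mu(L'_i)\rfloor}$, for large $\nu$, is a test sequence. This settles the tame case.

Now suppose that $\dim\Ext^1(E,E)\leq e$ for all stable $E$. Take $\phi\in(\phi_0,\phi_0+1)$ with $\phi\neq1$, and put $\theta=\im(e^{-i\pi\phi}Z)$. Define a linear form $\eta$ by $\eta(L_i)=\eta_i=\lfloor\nu\theta(L_i)\rfloor$. Put
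\[
P^0=\bigoplus_{\eta_i>0}T_i^{\oplus\eta_i},\qquad P^{-1}=\bigoplus_{\eta_i<0}T_i^{\oplus(-\eta_i)},
\]
and regard these as projective $\Gamma$-modules. We claim that there is a map $f:P^{-1}\to P^0$ such that, for stable $E\in\ca$:
\begin{itemize}
\item[(a)] if $\eta(E)\leq-e$, then $E$ is not a quotient of $\Coker f$;
\item[(b)] if $\eta(E)\geq e$, then the dual module $E^*$ is not a quotient of $\Coker\Hom_\Gamma(f,\Gamma)$.
\end{itemize}

Fix a dimension vector $d$ with $\eta(d)\leq-e$, and put $l=\sum d_i$. Modules of dimension $d$ are killed by $\fm^l$. So for them condition (a) depends only on the image of $f$ in the finite-dimensional space $H=\Hom(P^{-1},P^0)\otimes\widehat R/\fm^l$. Let $G=\prod\mathrm{GL}(d_i)$. The variety of stable representations of dimension $d$ has dimension at most $\dim G-1+e$.

Consider the triples $(E,u,f)$, where $E$ is a point of this variety, $u:P^0\to E$ is surjective, $f\in H$, and $uf=0$. Since $u$ is surjective, the last equation imposes $\dim\Hom(P^{-1},E)$ independent linear conditions on $f$. So the triples form a variety of dimension at most
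\[
\dim G-1+e+\eta(d)+\dim H .
\]
The group $G$ acts freely on it without changing $f$. Hence its image in $H$ has dimension less than $\dim H$. The same count over $\Gamma^{\rm op}$ applies to (b).

The space $\Hom(P^{-1},P^0)$ is the inverse limit of the spaces $H$, hence a countable product of copies of $\BC$. We must avoid the zeros of countably many nonzero polynomials in its coordinates. It suffices to choose coordinates algebraically independent over the field generated by their coefficients. This proves the claim.

Let $W_\nu$ be the cone of $f$, so that $\chi(W_\nu,-)=\eta$. For $E\in\ca$ the groups $\Hom^k(W_\nu,E)$ vanish for $k\neq0,1$, and
\[
\Hom(W_\nu,E)=\Hom(\Coker f,E),\qquad \Hom^1(W_\nu,E)^*=\Hom(\Coker\Hom_\Gamma(f,\Gamma),E^*).
\]
Fix $\epsilon>0$. For stable $E\in\ca$ with $|\phi(E)-\phi|\geq\epsilon$, the number $|\theta(E)|$ is at least a fixed positive multiple of the length of $E$. On the other hand $|\eta(E)-\nu\theta(E)|$ is at most that length. So for large $\nu$, all such $E$ have $\eta(E)\leq-e$ if $\phi(E)<\phi$, and $\eta(E)\geq e$ if $\phi(E)>\phi$.

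Let $E\in\ca$ be semistable. If $\phi(E)\leq\phi-\epsilon$, every nonzero submodule of $E$ has a stable quotient of phase at most $\phi-\epsilon$. So (a) gives $\Hom(W_\nu,E)=0$. Dually, (b) gives $\Hom^1(W_\nu,E)=0$ if $\phi(E)\geq\phi+\epsilon$. Thus, after dropping initial terms, $W_\nu$ is a test sequence with $\phi_\mu=\phi$ if $\phi<1$, and $W_\nu[-1]$ is one with $\phi_\mu=\phi-1$ if $\phi>1$.
\end{proof}

We fix a test sequence for each test slope. By a \emph{late member} of such a sequence we mean a term with $\nu$ sufficiently large.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item Let $W,W'$ be late members of the test sequences for $\mu<\mu'$, or let $W=W'=T$. Then $\Ext^k_{\ff}(W|_{\ff},W'|_{\ff})=0$ for $k>0$.
\item Let $E\in\CD$. If $\Hom^k(W,E)=0$ for $k\neq0,1$ and for the late members $W$ of every test sequence, then $E\in\cp[0,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
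(1) In the first case take $2\epsilon<\phi_{\mu'}-\phi_\mu$. By (T2) and \eqref{eq:kos}, all phases of $\overline{W'}$ exceed $\phi_{\mu'}-\epsilon$. So $\Hom^{>0}(W,\overline{W'})=0$ by (T2), and $\Hom^{>0}(W,W')=0$ by \eqref{eq:nak}. In both cases, then, $\mathcal E=\mathcal Hom(W,W')$ has no higher cohomology on $\widehat X$.

The ideal $\mathcal I\cong\pi^*\co(2,2)$ of $\ff$ is globally generated, and $H^3$ vanishes on coherent sheaves on $\widehat X$. Hence $H^2(\mathcal E\otimes\mathcal I)=0$. The sequence $0\to\mathcal E\otimes\mathcal I\to\mathcal E\to\mathcal E|_{\ff}\to0$ now gives the result.

(2) Choose a test slope $\mu$ such that no Harder--Narasimhan factor of $E$ has phase in $\phi_\mu+\BZ$. Let $E^k$ be the cohomology objects of $E$ for the heart $\cp(\phi_\mu,\phi_\mu+1]$. For a late member $W$, (T2) gives $\dim\Hom^k(W,E)=\chi(W,E^k)$. By (T1) this is positive if $E^k\neq0$. Hence $E\in\cp(\phi_\mu-1,\phi_\mu+1]$. Now let $\mu\to\pm\infty$.
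\end{proof}

\subsection{There are no other tame stability conditions}
Since $Z(\delta)=-1$, there are real constants $c_i,h_i$ with
\[
Z(\co(m,n))=-(mn+c_1m+c_2n+c_0)+i(h_1m+h_2n+h_0).
\]

\begin{lem}\label{lem:charge}
After possibly exchanging the two factors of $\ff$, we have $h_1=0$, $h_2>0$ and $h_0=c_1h_2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:test}(2), line bundles on $F_x$ and $G_y$ lie in $\cp[0,1]$. So $h_1=\im Z(\co_{F_x})$ and $h_2=\im Z(\co_{G_y})$ are nonnegative.

Define $w_\mu\in K_0(\ff)\otimes\BR$ by $\chi_{\ff}(w_\mu,-)=\theta_\mu$. For test slopes $\mu<\mu'$, Lemma \ref{lem:test}(1) and (T1) give $\chi_{\ff}(w_\mu,w_{\mu'})\geq0$. By Lemma \ref{lem:dense} and continuity, $\chi_{\ff}(w_\mu,w_\mu)\geq0$ for all $\mu\in\BR$.

To compute this number, write $w_\mu=\sum y_i[\co(1-k_i,1-l_i)]$, so that $\theta_\mu(\co(m,n))=\sum y_i(m+k_i)(n+l_i)$. Then $\sum y_i=1$, and
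\begin{align*}
\chi_{\ff}(w_\mu,w_\mu)&=\sum_{i,j}y_iy_j(k_i-k_j+1)(l_i-l_j+1)\\
&=1+2\sum y_ik_il_i-2\Bigl(\sum y_il_i\Bigr)\Bigl(\sum y_ik_i\Bigr)\\
&=1+2(c_0-\mu h_0)-2(c_1-\mu h_1)(c_2-\mu h_2).
\end{align*}
This polynomial in $\mu$ is nonnegative, and its quadratic coefficient is $-2h_1h_2\leq0$. So it is constant. Thus $h_1h_2=0$ and $h_0=c_1h_2+c_2h_1$. If $h_1=h_2=0$, then $Z$ is real, contrary to nondegeneracy.
\end{proof}

The conclusion of Lemma \ref{lem:charge} is preserved when we tensor $\sigma$, $T$ and the test sequences by a line bundle.

\begin{lem}\label{lem:fibre}
After tensoring by a line bundle, we have $0<c_1<1$, and each late member $W$ of a test sequence fits into an exact sequence
\[
0\to W^1\boxtimes\co(1)\to W|_{\ff}\to W^0\boxtimes\co\to0,
\]
where $W^0$ and $W^1$ are vector bundles on $\PP$.
\end{lem}
\begin{proof}
\emph{Step 1: the splitting type on $F_x$.} The object $\co_{F_x}(k)$ lies in $\cp[0,1]$ and has real central charge. So its Harder--Narasimhan factors have phases $0$ or $1$. Let $Q_k(x)$ be its factor of phase $1$, possibly zero. If $W$ is a late member of a test sequence or one of the $T_i$, then $\RHom(W,-)$ is concentrated in degree $0$ on $\cp(1)$. Hence
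\[
\dim\Hom(W,\co_{F_x}(k))=\chi(W,Q_k(x))\quad\text{for all }k\text{ and }x.
\]
By Lemma \ref{lem:test}(1), $T_i|_{\ff}$ is rigid, so its isomorphism class is fixed by the connected group $\mathrm{PGL}_2$ acting on the first factor. The forms $\chi(T_i,-)$ are the basis dual to the $[L_i]$. So the class $[Q_k]=[Q_k(x)]$ does not depend on $x$.

Put $v_j=[Q_j]-2[Q_{j-1}]+[Q_{j-2}]$. For every $W$ as above and every $x$, the multiplicity of $\co(j)$ in $W|_{F_x}$ is $\chi(W,v_j)$. Taking $W=T_i$, we see that $v_j$ is a nonnegative combination of the $[L_i]$, and that $J=\{j:v_j\neq0\}$ is finite. As $Z(v_j)$ is real, $a_j=\theta_\mu(v_j)$ does not depend on $\mu$. Evaluating at the slope of the fixed gap shows that $a_j>0$ for $j\in J$. Finally $|J|\geq2$, since $J=\{j\}$ would give $\RHom(T,\co_{F_x}(j-1))=0$.

The splitting type of a late member $W$ is thus constant. So $W|_{\ff}$ has a filtration by subbundles with quotients $W^j\boxtimes\co(j)$ for $j\in J$, where larger $j$ come first. Along a test sequence $\rk W^j/\rk W\to a_j$. Let $\xi_j=\deg W^j/\rk W^j$.

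\emph{Step 2: relations among the slopes.} Let $W,W'$ be late members for $\mu<\mu'$. Put $\CH=\mathcal Hom(W,W')|_{\ff}$, and let $\CH_0\subset\CH$ be the subbundle of maps preserving the filtrations. The bundle $\CH$ is filtered by
\[
\CH_{jk}=\mathcal Hom(W^j,W'^k)\boxtimes\co(k-j),\qquad
\chi(\CH_{jk})=\rk W^j\rk W'^k\,(k-j+1)(\xi'_k-\xi_j+1).
\]
The pieces with $k\geq j$ make up $\CH_0$ and have no $H^2$. The pieces with $k<j$ make up $\CH/\CH_0$ and have no $H^0$. Since $H^1(\CH)=H^2(\CH)=0$, the long exact sequence shows that $\CH/\CH_0$ is acyclic and that $\CH_0$ has no higher cohomology.

Let $I$ be a set of consecutive elements of $J$. The filtration-preserving maps between the corresponding subquotients of $W$ and $W'$ form a quotient of $\CH_0$. The kernel is filtered by pieces with no $H^2$, so this quotient has no higher cohomology either. Therefore
\begin{equation}\label{eq:chi}
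\sum_{k<j}\chi(\CH_{jk})=0,\qquad \sum_{j,k\in I,\ j\leq k}\chi(\CH_{jk})\geq0 .
\end{equation}

For $I=\{j\}$ we get $\xi_j\leq\xi_j'+1$. Comparing with fixed late members for a smaller and a larger test slope, we see that $\xi_j$ is bounded along each test sequence. Choose a subsequence along which every $\xi_j$ converges, and call the limits $\xi_j(\mu)$. For test slopes $\mu<\mu'$ we obtain
\begin{gather}
\xi_j(\mu)\leq\xi_j(\mu')+1,\label{eq:mono}\\
\sum_{j-k\geq2}(j-k-1)\,a_ja_k\bigl(\xi_k(\mu')-\xi_j(\mu)+1\bigr)=0.\label{eq:acyc}
\end{gather}
Applying (T1) to $\co_{G_y}$ gives
\begin{equation}\label{eq:avg}
\sum_j a_j\bigl(1-\xi_j(\mu)\bigr)=c_2-\mu h_2 .
\end{equation}

\emph{Step 3: $J$ consists of two adjacent integers.} Suppose instead that $\max J-\min J\geq2$, and let $\mu\to+\infty$ through test slopes. By \eqref{eq:mono}, all $\xi_j(\mu)$ are bounded below. Comparing any two test slopes with a larger one in \eqref{eq:acyc}, we see that
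\[
\sum_{j-k\geq2}(j-k-1)\,a_ja_k\,\xi_j(\mu)
\]
is independent of $\mu$. Its coefficients are nonnegative, and that of $\xi_{\max J}$ is positive. So $\xi_{\max J}(\mu)$ is bounded above.

For each $\mu$ choose a test slope $\mu'\in(\mu,\mu+1)$. By \eqref{eq:mono} and \eqref{eq:avg}, the differences $\xi_j(\mu')-\xi_j(\mu)$ are bounded independently of $\mu$. Let $j<k$ be consecutive in $J$. The limit of the inequality in \eqref{eq:chi} for $I=\{j,k\}$ now shows that $\xi_k(\mu)-\xi_j(\mu)$ is bounded below. By descending induction on $j$, all $\xi_j(\mu)$ are bounded above. This contradicts \eqref{eq:avg}, since $h_2>0$.

After tensoring by some $\pi^*\co(0,n)$ we therefore have $J=\{0,1\}$, which gives the exact sequence. By (T1), $c_1=\theta_\mu(\co_{F_x})=a_0$ and $a_0+a_1=1$. So $0<c_1<1$.
\end{proof}

\begin{thm}\label{thm:main}
For nondegenerate $\sigma\in\Stab(X)$, the three conditions of Theorem \ref{thm:B} are equivalent.
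\end{thm}
\begin{proof}
Conditions (1) and (2) are invariant under equivalence. So (3) implies both, by Theorem \ref{thm:stable} and Lemma \ref{lem:gap}.

Assume (1) or (2). Then $\sigma$ is algebraic, so by Proposition \ref{prop:normal} we may take it to be normalized. Apply Lemmas \ref{lem:charge} and \ref{lem:fibre}. For a late member $W$ and a sheaf $N$ on $\PP$ we have
\[
\RHom(W,N\boxtimes\co)=\RHom_{\PP}(W^0,N),\qquad
\RHom(W,N\boxtimes\co(-1)[1])=\RHom_{\PP}(W^1,N).
\]
Both lie in degrees $0$ and $1$. These objects generate $\cb$ under extensions, so Lemma \ref{lem:test}(2) gives $\cb\subset\cp[0,1]$.

Put $a=c_1\in(0,1)$. By Lemma \ref{lem:charge} there are real numbers $t_0,t_1$ with
\[
Z(A_m)=a(ih_2-m-t_0),\qquad Z(B_m)=(1-a)(ih_2-m-t_1)\quad\text{for all }m.
\]
Compose $Z$ with the real-linear map which fixes $\BR$ and sends $ih_2-t_0$ to $i$, lifted so as to fix the integer phases. This leaves $\cp[0,1]$ unchanged. Since the $A_m$ and $B_m$ span $K_0(\CD)$, the new central charge is $Z_{a,t}$ with $t=t_1-t_0$. By Lemma \ref{lem:equal}, the new stability condition is $\sigma_{a,t}$. By Lemma \ref{lem:exist} we may take $t\geq0$, and Theorem \ref{thm:A}(3) excludes $t>2$.
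\end{proof}

\subsection{The parameter space}
\begin{thm}\label{thm:space}
Let $|t|,|t'|\leq2$. Then $\sigma_{a,t}$ and $\sigma_{a',t'}$ are equivalent if and only if $(a',t')$ equals $(a,t)$ or $(1-a,-t)$. Hence Theorem \ref{thm:C} holds.
\end{thm}
\begin{proof}
One direction is Lemma \ref{lem:exist}. Conversely, let $g$ be an autoequivalence taking $\sigma_{a,t}$ into the $\GLt$-orbit of $\sigma_{a',t'}$. By Theorem \ref{thm:stable}, the integers are the only phases at which non-rigid stable objects occur in two different classes. So, after composing with a shift, $g$ preserves $\cb$ and its subcategory of torsion objects. It permutes the two classes $f_0=[\co_{F_x}]$ and $f_1=\delta-f_0$ of simple objects of $\cb$. Composing with $\iota$ and replacing $(a',t')$ by $(1-a',-t')$ if necessary, we may assume that $g$ fixes both.

Every nonzero torsion-free object of $\cb$ contains some $A_m$ or $B_m$. So the $A_m$ and $B_m$ are exactly the nonzero torsion-free objects all of whose proper quotients are torsion. Among them, the $A_m$ are those with a simple quotient of class $f_0$. Hence $g(A_0)=A_m$ and $g(B_0)=B_{m'}$ for some $m,m'$. Since $\chi(A_m,B_{m'})=2(m-m')$, we have $m=m'$.

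The kernel of $Z_{a,t}$ on $K_0(\CD)\otimes\BR$ contains
\[
f_0-a\delta\qquad\text{and}\qquad\frac{[B_n]}{1-a}-\frac{[A_n]}{a}-t\delta\quad(n\in\BZ),
\]
but not $\delta$. Since $g$ carries it to the kernel of $Z_{a',t'}$, we get $a=a'$ and then $t=t'$. Together with Theorem \ref{thm:main}, this proves Theorem \ref{thm:C}.
\end{proof}

\end{document}
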